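\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\uu}{\mathsf u}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Weyl's law for self-similar measures with overlaps]
{Weyl's law for Kre\u{\i}n--Feller operators of self-similar measures with overlaps}
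\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kre\u{\i}n--Feller operator; Weyl's law; self-similar measure; overlaps;
$L^q$-spectrum; transversality; spectral gaps}
\subjclass[2020]{Primary 35P20; Secondary 28A80, 37C45, 60K05}

\begin{abstract}
We prove Weyl's law for the Kre\u{\i}n--Feller operators of almost all
self-similar measures on $\R^d$, $d\ge3$, with contraction ratios below $1/2$.
No separation condition is imposed. Let $s$ be the spectral exponent predicted
by the ratios and the weights. For every non-arithmetic system, whatever its
overlaps, the eigenvalue counting function divided by $x^s$ has a limit in
$(0,\infty]$, and this limit is finite precisely when the dyadic partition sums
of order $s$ are bounded. For almost every choice of translations there is a
transition at $s=d/2$. Above it the limit is finite, below it the classical Weyl
formula holds, and at it Weyl's law in general fails. We also show that
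non-arithmeticity is necessary for totally disconnected attractors with the open
set condition, and that under strong separation Weyl's law never holds with a
power-saving remainder.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction and background}

The Kre\u{\i}n--Feller operator of a measure $\nu$ on $\R^d$ realises the
eigenvalue problem $-\Delta u=\lambda u\nu$. We say that \emph{Weyl's law} holds
if the number $N(x)$ of eigenvalues up to $x$ satisfies $N(x)\sim Cx^q$ for some
$C,q\in(0,\infty)$. If $d\ge3$ and $\nu$ has a density $f\in L^{d/2}$, then by a
theorem of Rozenblum \cite{Roz} the Dirichlet problem satisfies
\begin{equation}\label{eq:classical}
N(x)\sim\frac{|B(0,1)|}{(2\pi)^d}\,x^{d/2}\int f^{d/2}\dd y .
\end{equation}

For self-similar measures on the line that are built from non-overlapping
intervals, Solomyak and Verbitsky \cite{SV} and Kigami and Lapidus \cite{KL}
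proved Weyl's law in the non-arithmetic case and found a periodic factor in the
arithmetic case. Nazarov \cite{Naz} conjectured that this factor is non-constant
for singular measures. For disjoint intervals this was proved by Rastegaev
\cite{Ras}, following work of Vladimirov and Sheipak \cite{VS}.

Less is known for $d\ge2$. Naimark and Solomyak \cite{NS} obtained two-sided
power bounds under the open set condition, and Ngai and Xie \cite{NX} raised the
question of overlaps. Kesseb\"ohmer and Niemann \cite{KN} settled it at the level
of exponents: for self-conformal measures with arbitrary overlaps,
$N(x)=x^{\mathfrak q+o(1)}$, where $\mathfrak q$ is read off from the
$L^q$-spectrum. Weyl's law itself was proved very recently by Endo \cite{En}, for
non-arithmetic self-similar measures whose first-level pieces are pairwise
disjoint. That proof rests on Dirichlet--Neumann bracketing of the pieces, which
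is not available when they overlap.

In this article we obtain the leading term without separation.
Theorem~\ref{thm:A} shows that the Weyl limit at the similarity exponent exists
for every non-arithmetic system in dimension $d\ge3$, and decides when it is
finite. Theorem~\ref{thm:B}, our main result, gives the leading term for almost
every self-similar measure. Theorems~\ref{thm:C} and~\ref{thm:D} show that
non-arithmeticity cannot be dropped and that no power-saving remainder can be
added.

Several ideas come from earlier work. Bracketing is replaced by a trace
inequality of Rotfel'd \cite{Rot}. Typical translations are treated by the
transversality method of Falconer and Solomyak \cite{Fa88,So}. In its usual form
this method controls $L^q$-sums only for $q\le2$ \cite{Fa99}, whereas we need
exponents above $d/2$. To reach them we use the discovery of B\'ar\'any, Simon and
\'Spiewak \cite{BSS} that a single null set of parameters serves for all ergodic
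measures. Lemma~\ref{lem:entropy} is a version of their theorem, phrased in terms
of conditional entropy as in \cite{FH} and proved here in full. The proof of
Proposition~\ref{prop:density} combines a Fourier estimate with interpolation, in
the spirit of \cite{PS,SS}. Finally, Theorems~\ref{thm:C} and~\ref{thm:D} rest on
the summability of the logarithmic shifts of the eigenvalues under a change of
boundary conditions. On the line, where the change has finite rank, this device
goes back to \cite{VS}.

\subsection{Eigenvalue counting functions}

Let $d\ge2$ and let $\nu$ be a finite non-zero measure with compact support $K$.
We write $\dim_\infty(\nu)>d-2$ if $\nu(B(y,r))\le Cr^{d-2+\alpha}$ for some
$C,\alpha>0$ and all balls. Assume this, and let $\Omega\supset K$ be a bounded
Lipschitz domain. Then restriction to $K$ extends to a compact operator
$\iota\colon H^1(\Omega)\to L^2(\nu)$, and for each $x>0$
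\[
\|u\|_x^2\coloneqq\int_\Omega|\nabla u|^2\dd y+x\int u^2\dd\nu
\]
defines an equivalent Hilbert norm on $H^1(\Omega)$; see \cite{HLN,KN}. For a
closed subspace $\F\subset H^1(\Omega)$ put
\[
\lambda_n(\F)\coloneqq\inf_{\substack{G\subset\F\\ \dim G=n}}\ \sup_{u\in G\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2\dd y}{\int u^2\dd\nu},\qquad
N(x;\F)\coloneqq\card\{n:\lambda_n(\F)\le x\}.
\]
The choices $\F=H^1_0(\Omega)$ and $\F=H^1(\Omega)$ give the eigenvalues
$\lambda_n^B$ and the counting functions $N^B$, $B\in\{D,N\}$, of the Dirichlet and
Neumann Kre\u{\i}n--Feller operators. All of this also applies to a smooth bounded
open set each of whose components carries mass.

\subsection{Self-similar measures and partition sums}

Let $S_i(y)=r_iO_iy+t_i$, $i=1,\dots,m$, with $m\ge2$, $0<r_i<1$ and $O_i$
orthogonal, and let $(p_i)$ be a positive probability vector. The associated
\emph{self-similar measure} is the probability measure with
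$\nu=\sum_ip_i\,\nu\circ S_i^{-1}$. Set
\[
c_i\coloneqq p_ir_i^{2-d}.
\]
We always assume $\max_ic_i<1$, which is necessary for $\dim_\infty(\nu)>d-2$. The
\emph{similarity exponent} $s$ is defined by $\sum_ic_i^s=1$. For $d\ge3$ we have
$s>1$. The system is \emph{arithmetic with span $h>0$} if the numbers $\log c_i$
generate the group $h\mathbb Z$, and \emph{non-arithmetic} if there is no such $h$.

The \emph{open set condition} asks for a non-empty bounded open set $O$ whose
images $S_iO$ are disjoint subsets of $O$. \emph{Strong separation} means that the
sets $S_iK$ are disjoint.

Let $\D_n$ be the partition of $\R^d$ into dyadic cubes of side $2^{-n}$. For
$q\ge1$ and $n\ge1$ the \emph{partition sum} of order $q$ is
\[
a_n(q)\coloneqq\sum_{Q\in\D_n}\bigl(2^{n(d-2)}\nu(Q)\bigr)^q .
\]
The exponent $\mathfrak q$ of \cite{KN} is the value of $q$ at which the
exponential growth rate of $a_n(q)$ vanishes.

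\subsection{Statement of the main results}

All statements hold for both boundary conditions and for every $\Omega$.

\begin{mainthm}\label{thm:A}
Let $d\ge3$ and let $\nu$ be any self-similar measure with $\dim_\infty(\nu)>d-2$.
\begin{enumerate}[label=(\roman*)]
\item If $\sup_na_n(s)=\infty$, then $N^B(x)/x^s\to\infty$.
\item If $\sup_na_n(s)<\infty$ and the system is non-arithmetic, then
$N^B(x)\sim C_\nu x^s$ for some $C_\nu\in(0,\infty)$.
\item If $\sup_na_n(s)<\infty$ and the system is arithmetic with span $h$, then
there is a non-decreasing $F\colon(0,\infty)\to(0,\infty)$ such that
$e^{-nhs}N^B(e^{nh}x)\to F(x)$ at every continuity point of $F$.
\end{enumerate}
Neither $C_\nu$ nor $F$ depends on $B$ or $\Omega$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $d\ge3$. Fix the orthogonal parts, the weights, and ratios $r_i<1/2$. Then for
Lebesgue-almost every $t=(t_1,\dots,t_m)\in\R^{md}$ we have $\dim_\infty(\nu)>d-2$,
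and the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item If $s>d/2$, then $\sup_na_n(s)<\infty$. Thus
\[
N^B(x)\sim C_\nu x^s,\qquad 0<C_\nu<\infty,
\]
in the non-arithmetic case, and Theorem~\ref{thm:A}(iii) applies in the
arithmetic case.
\item If $s<d/2$, then $\nu$ has a density $f\in L^q$ for some $q>d/2$, and $N^B$
satisfies \eqref{eq:classical}.
\item If $s=d/2$ and $p_i\ne r_i^d$ for some $i$, then $N^B(x)=x^{d/2+o(1)}$, but
$N^B(x)/x^{d/2}\to\infty$.
\end{enumerate}
\end{mainthm}

For given weights, the ratios for which the system is arithmetic or $s=d/2$ form
a null set. In this sense Weyl's law holds for almost every self-similar measure
with ratios below $1/2$, and its exponent is $\max\{s,d/2\}$. Part (iii) shows
that the factor $x^{o(1)}$ in the theorem of \cite{KN} cannot be removed in
general.

\begin{mainthm}\label{thm:C}
Let $d\ge2$. If the system is arithmetic and satisfies the open set condition,
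and if $K$ is totally disconnected, then $N^B(x)/x^s$ has no finite limit.
\end{mainthm}

\begin{cor}\label{cor:OSC}
Let $d\ge3$ and assume the open set condition. If the system is non-arithmetic,
then Weyl's law holds. If $K$ is totally disconnected, the converse is also true.
\end{cor}

\begin{mainthm}\label{thm:D}
Let $d\ge2$, assume strong separation, and let $\varrho+1$ be the rank of the
group generated by the $\log c_i$. There are $a,C>0$ such that, for all $x\ge3$ and
$0<\delta<1$, the eigenvalues in $[0,x]$ can be covered by at most
\[
C\delta^{-a}(\log x)^{\varrho(1+a)}
\]
closed intervals of total length at most $\delta x$.
\end{mainthm}

\begin{cor}\label{cor:gaps}
In the setting of Theorem~\ref{thm:D} put $A\coloneqq\varrho(1+a)$. There is no
$C_0>0$ with $N^B(x)=C_0x^s+o(x^s(\log x)^{-A})$. If the system is arithmetic, then
$\limsup_n\lambda^B_{n+1}/\lambda^B_n>1$, and for $d\ge3$ the function $F$ is locally
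constant outside a closed null set.
\end{cor}

\begin{rem}
Some cases remain open. For exceptional translations, for instance in the presence
of exact overlaps, one may have $\mathfrak q>\max\{s,d/2\}$, and then we do not
determine the leading term. Nor do we determine it in
Theorem~\ref{thm:B}(iii). We also do not decide which arithmetic systems with
connected attractor obey Weyl's law. Lebesgue measure on a cube is one that does.
\end{rem}

\section*{List of notation}

\begin{description}[style=multiline,leftmargin=2.3cm]
\item[$S_w,r_w,p_w,c_w$] The composition and the products along a word
$w=w_1\cdots w_{|w|}$.
\item[$w^-$, $w|k$] The word $w$ without its last letter, and its prefix of length $k$.
\item[$v\wedge w$] The longest common prefix of two words or sequences.
\item[{$\Sigma,\sigma,[w]$}] The space $\{1,\dots,m\}^{\mathbb N}$, the shift, and a
cylinder. A \emph{cut set} is a finite set of words whose cylinders partition
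$\Sigma$. Over any cut set, $\sum p_w=\sum c_w^s=1$.
\item[$\W_n$] The cut set $\{w:r_w\le2^{-n}<r_{w^-}\}$. Its words satisfy $|w|\asymp n$.
\item[$\Pi$] The coding map $\Pi\omega=\lim_kS_{\omega|k}(0)$.
\item[$\lesssim,\ \asymp$] Inequality and equality up to constant factors that do
not depend on the scale.
\end{description}

\section{Partition sums}

For $y\in\R^d$ and $r>0$ put
\[
W(y,r)\coloneqq r^{2-d}\nu(B(y,r)),\qquad A_q(r)\coloneqq r^{-d}\int W(y,r)^q\dd y .
\]
Covering balls by cubes and cubes by balls shows that $A_q(r)\asymp a_n(q)$ for
$r\asymp2^{-n}$, locally uniformly in $q\ge1$. Self-similarity gives $W=\sum_iW_i$
with $W_i(y,r)\coloneqq c_iW(S_i^{-1}y,r/r_i)$. By a change of variables,
\begin{equation}\label{eq:defect}
A_q(r)-\sum_ic_i^qA_q(r/r_i)
=r^{-d}\int\Bigl(\Bigl(\sum_iW_i\Bigr)^q-\sum_iW_i^q\Bigr)\dd y\ \ge0 .
\end{equation}

\begin{lem}\label{lem:abel}
Assume $\dim_\infty(\nu)>d-2$. Then $\sup_na_n(s)<\infty$ if and only if
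\[
\limsup_{q\downarrow s}\,(q-s)\sum_{n\ge1}a_n(q)<\infty .
\]
\end{lem}

\begin{proof}
Let $s<q\le s+1$. The hypothesis gives $a_n(q)\lesssim2^{-\alpha n(q-s)}a_n(s)$, which
proves one implication. For the other, iterate \eqref{eq:defect} along $\W_n$. Since
$c_w\ge e^{-Cn}$ on $\W_n$, we get
\[
a_{n+k}(q)\gtrsim a_k(q)\sum_{w\in\W_n}c_w^q\ge a_k(q)\,e^{-Cn(q-s)} .
\]
Summation over $n$ yields $a_k(q)\lesssim(q-s)\sum_na_n(q)$, uniformly in $k$ and $q$.
Now let $q\downarrow s$.
\end{proof}

\begin{lem}\label{lem:OSC}
The open set condition implies $\dim_\infty(\nu)>d-2$ and $\sup_na_n(s)<\infty$.
\end{lem}

\begin{proof}
The sets $S_wO$, $w\in\W_n$, are disjoint, and $S_wK\subset S_w\overline O$. Comparing
volumes, each $Q\in\D_n$ meets boundedly many of the $S_wK$, and each $S_wK$ meets
boundedly many $Q$. Hence $2^{n(d-2)}\nu(Q)\lesssim\max_{w\in\W_n}c_w$, which decays
exponentially, and $a_n(s)\lesssim\sum_{w\in\W_n}c_w^s=1$.
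\end{proof}

\begin{lem}\label{lem:critical}
Let $d\ge3$ and $s=d/2$. If $\sup_na_n(s)<\infty$, then $p_i=r_i^d$ for all $i$.
\end{lem}

\begin{proof}
The number $a_n(d/2)$ is the integral of the $s$-th power of the level-$n$ dyadic
average of $\nu$. Hence $\nu$ has a density $f\in L^s$. Write $f=\sum_if_i$ with
$f_i=p_ir_i^{-d}f\circ S_i^{-1}$. Then $\int f_i^s=c_i^s\int f^s$, so that
$\int(\sum_if_i)^s=\sum_i\int f_i^s$. Since $s>1$, the set $\{f>0\}$ is, up to a null
set, the disjoint union of its images under the $S_i$. Thus $\sum_ir_i^d=1$, and we
have equality in H\"older's inequality
\[
1=\sum_ic_ir_i^{d-2}\le\Bigl(\sum_ic_i^{d/2}\Bigr)^{2/d}\Bigl(\sum_ir_i^d\Bigr)^{1-2/d}=1 .
\]
This forces $c_i=r_i^2$.
\end{proof}

\section{Partition sums for typical translations}

In this section $d\ge3$ and $r_{\max}\coloneqq\max_ir_i<1/2$. The vector $t$ ranges
over a fixed ball $\mathbb B\subset\R^{md}$, and we suppress the dependence of $\nu$,
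$K$ and $\Pi$ on $t$. All the attractors lie in one bounded set. For a word $w$ put
$x_w\coloneqq\Pi(w111\cdots)\in S_wK$.

\subsection{Transversality and conditional entropy}

\begin{lem}[\cite{Fa88,So}]\label{lem:trans}
For $\omega\ne\omega'$ we have $\Pi\omega-\Pi\omega'=\sum_i\Lambda_it_i$, where one of the
matrices $\Lambda_i$ has least singular value $\gtrsim r_{\omega\wedge\omega'}$. In
particular,
\begin{equation}\label{eq:trans}
\bigl|\{t\in\mathbb B:|\Pi\omega-\Pi\omega'|\le\delta\}\bigr|
\lesssim(\delta/r_{\omega\wedge\omega'})^d .
\end{equation}
\end{lem}

\begin{proof}
After removing the common prefix we may assume $\omega_1=i\ne j=\omega_1'$. The series
for $\Pi$ then gives
$\|\Lambda_i-I\|+\|\Lambda_j+I\|\le2r_{\max}/(1-r_{\max})$. So one of the two norms is at
most $r_{\max}/(1-r_{\max})<1$. Fubini's theorem gives \eqref{eq:trans}.
\end{proof}

For a $\sigma$-invariant probability measure $\mu$ on $\Sigma$, let $h(\mu)$ be its
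entropy and put $\chi(\mu)\coloneqq-\int\log r_{\omega_1}\dd\mu$. We write
$\mu=\int\mu_\xi\dd\xi$ for the ergodic decomposition, and $H$ for Shannon entropy.

\begin{lem}\label{lem:entropy}
For almost every $t\in\mathbb B$, every invariant probability measure $\mu$ satisfies
\[
\limsup_{L\to\infty}\frac1LH_\mu\bigl(\omega_1\cdots\omega_L\bigm|\Pi\omega\bigr)
\le\int\bigl(h(\mu_\xi)-d\chi(\mu_\xi)\bigr)_+\dd\xi .
\]
\end{lem}

\begin{proof}
Let $\uu\coloneqq\sum_{j\ge1}2^{-j}\uu_j$, where $\uu_j$ runs through the Markov measures
of finite order with positive rational initial and transition probabilities. Then
$\uu[w]\ge e^{-C|w|}$ for all words $w$. If $\mu$ is ergodic, then $\mu$-almost surely
\begin{equation}\label{eq:SMB}
\lim_{L\to\infty}-\frac1L\log\uu[\omega|L]=\lim_{L\to\infty}-\frac1L\log\mu[\omega|L]=h(\mu).
\end{equation}
The second equality is the Shannon--McMillan--Breiman theorem. For the first, the
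ergodic theorem shows that $-L^{-1}\log\uu_j[\omega|L]$ converges for each $j$, and the
infimum of the limits is $h(\mu)$. Conversely, $\uu[\omega|L]\le L^2\mu[\omega|L]$ for
large $L$ by the Borel--Cantelli lemma.

For $|w|=L$ and $0\le k<L$, let $R_k(w)$ be the sum of $\uu[v]$ over all words $v$ with
\[
|v|=L,\qquad r_v=r_w,\qquad|v\wedge w|=k,\qquad S_vK\cap S_wK\ne\varnothing .
\]
Such words satisfy $|x_v-x_w|\lesssim r_w$. By \eqref{eq:trans}, the quantity
\[
D(w)\coloneqq\sum_{k<L}\frac{R_k(w)}{\uu[w|k]\,(r_w/r_{w|k})^d}
\]
therefore satisfies $\int_{\mathbb B}D(w)\dd t\lesssim L$. Hence, for almost every $t$,
\begin{equation}\label{eq:goodt}
\sum_{L\ge1}L^{-3}\sum_{|w|=L}\uu[w]D(w)<\infty .
\end{equation}
This condition does not involve $\mu$. Fix such a $t$.

Let $\mu$ be ergodic. By \eqref{eq:goodt}, the function
$\sum_LL^{-3}D(\omega|L)\,\uu[\omega|L]/\mu[\omega|L]$ is $\mu$-integrable. So
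\eqref{eq:SMB} gives $D(\omega|L)\le e^{o(L)}$ almost surely. Using \eqref{eq:SMB} again,
together with the ergodic theorem for $\log r_{\omega_1}$, we obtain almost surely and
uniformly in $k<L$
\[
\frac{R_k(\omega|L)}{\uu[\omega|L]}\le\exp\bigl((L-k)(h(\mu)-d\chi(\mu))+o(L)\bigr).
\]
Thus $X_L(\omega)\coloneqq1+\sum_{k<L}R_k(\omega|L)/\uu[\omega|L]$ satisfies
\begin{equation}\label{eq:XL}
\limsup_{L\to\infty}L^{-1}\log X_L\le(h(\mu)-d\chi(\mu))_+\qquad\mu\text{-almost surely}.
\end{equation}

Now let $\mu$ be any invariant measure. The ratio $r_{\omega|L}$ takes at most $(L+1)^m$
values. Given this ratio and the point $\Pi\omega$, the word $\omega|L$ belongs to the set
of those $v$ of length $L$ that have this ratio and satisfy $\Pi\omega\in S_vK$. Apply
Gibbs' inequality with the weights $\uu[v]$, normalised on this set. The result is
\[
H_\mu(\omega_1\cdots\omega_L\mid\Pi\omega)\le m\log(L+1)+\int\log X_L\dd\mu .
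\]
Since $0\le\log X_L\le CL$, the claim follows from Fatou's lemma and \eqref{eq:XL},
applied to each $\mu_\xi$.
\end{proof}

\subsection{Moments of the overlap multiplicity}

For $w\in\W_n$ let $Q_w\in\D_n$ be the cube containing $x_w$. Let $M_w\ge1$ be the number
of words $v\in\W_n$ that are permutations of $w$ and satisfy $Q_v=Q_w$. There are
$O(n^m)$ permutation classes in $\W_n$. Consequently, if $q\ge1$ and all words of
$\mathcal V\subset\W_n$ have the same cube, then
\begin{equation}\label{eq:group}
\Bigl(\sum_{w\in\mathcal V}c_w\Bigr)^q\lesssim n^{mq}\sum_{w\in\mathcal V}c_w^qM_w^{q-1}.
\end{equation}

\begin{prop}\label{prop:mult}
Let $t$ satisfy the conclusion of Lemma~\ref{lem:entropy}. Suppose that $b\ge0$ and
$\theta_1,\dots,\theta_m>0$ satisfy
\[
\sum_i\theta_i\le1\qquad\text{and}\qquad\sum_i\bigl(\theta_ir_i^{db}\bigr)^{1/(1+b)}\le1 .
\]
Then $Z_n\coloneqq\sum_{w\in\W_n}\theta_wM_w^b\le e^{o(n)}$.
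\end{prop}

\begin{proof}
Choose $w\in\W_n$ at random with probability $\theta_wM_w^b/Z_n$. Given its cube and its
permutation class, $w$ is uniformly distributed on $M_w$ words. Hence
$\E\log M_w\le H(w\mid Q_w)$, and
\begin{equation}\label{eq:logZ}
\log Z_n\le H(w)+\E\log\theta_w+bH(w\mid Q_w).
\end{equation}
Put $\omega\coloneqq w111\cdots$ and $l_n\coloneqq\E|w|\asymp n$. Let $z_Q$ denote the centre
of a cube $Q$, and set $y_k\coloneqq S_{\omega|k}^{-1}(z_{Q_w})$ for $0\le k<|w|$. Then
$|y_k-\Pi\sigma^k\omega|\lesssim r_{\max}^{|w|-k}$. So the probability measures
\[
\mathbb M_n\coloneqq\frac1{l_n}\,\E\sum_{k<|w|}\delta_{(\sigma^k\omega,\,y_k)}
\]
live on a fixed compact subset of $\Sigma\times\R^d$. Pass to a subsequence along which
$l_n^{-1}\log Z_n$ tends to its upper limit and $\mathbb M_n$ converges weakly. The limit
is the law of $(\omega,\Pi\omega)$ under some invariant measure $\mu$. In particular,
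$l_n^{-1}\E\log\theta_w\to\int\log\theta_{\omega_1}\dd\mu$.

Fix $L$, and let $g(\,\cdot\,,y)$ be a positive probability vector on the words of
length $L$ that depends continuously on $y\in\R^d$. Given a cube $Q$ and $0\le j<L$, we
generate a random sequence $\tau\in\Sigma$ as follows. The first $j$ letters are uniform.
For $k=j,j+L,j+2L,\dots$, the block of $L$ letters after $\tau|k$ is drawn from
$g(\,\cdot\,,S_{\tau|k}^{-1}z_Q)$. For $Q=Q_w$ the probability that $\tau\in[w]$ is at least
\[
m^{-L}\prod_{k<|w|,\ k\equiv j\bmod L}g\bigl((\sigma^k\omega)|L,\,y_k\bigr).
\]
As $\W_n$ is a cut set, Gibbs' inequality applies. Averaging it over $j$, we get
\[
H(w\mid Q_w)\le L\log m-\frac{l_n}L\int\log g(\omega|L,y)\dd\mathbb M_n(\omega,y).
\]
Let $n\to\infty$ and then take the infimum over $g$. By Lusin's theorem, continuous
kernels suffice to approximate the conditional entropy, so
\[
\limsup_n\frac{H(w\mid Q_w)}{l_n}\le\frac1LH_\mu(\omega_1\cdots\omega_L\mid\Pi\omega).
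\]
With kernels that do not depend on $y$, the same argument bounds
$\limsup_nH(w)/l_n$ by $L^{-1}H_\mu(\omega_1\cdots\omega_L)$.

Now let $L\to\infty$. By \eqref{eq:logZ}, Lemma~\ref{lem:entropy} and the identity
$h(\mu)=\int h(\mu_\xi)\dd\xi$,
\[
\limsup_n\frac{\log Z_n}{l_n}\le\int\Bigl(h(\mu_\xi)+\int\log\theta_{\omega_1}\dd\mu_\xi
+b\bigl(h(\mu_\xi)-d\chi(\mu_\xi)\bigr)_+\Bigr)\dd\xi .
\]
With $\eta_i\coloneqq(\theta_ir_i^{db})^{1/(1+b)}$, the integrand is the larger of
\[
h(\mu_\xi)+\int\log\theta_{\omega_1}\dd\mu_\xi\qquad\text{and}\qquad
(1+b)\Bigl(h(\mu_\xi)+\int\log\eta_{\omega_1}\dd\mu_\xi\Bigr).
\]
By Jensen's inequality these are at most $\log\sum_i\theta_i\le0$ and
$(1+b)\log\sum_i\eta_i\le0$, respectively.
\end{proof}

\begin{cor}\label{cor:Lq}
For almost every $t$ the following holds. If $q\ge1$, $\kappa\le d(q-1)$ and
$\sum_ip_i^qr_i^{-\kappa}\le1$, then $\sum_{Q\in\D_n}\nu(Q)^q\le2^{-\kappa n+o(n)}$.
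\end{cor}

\begin{proof}
The mass $\nu(Q)$ is at most the sum of the $p_w$, $w\in\W_n$, for which $Q_w$ is one of
boundedly many cubes near $Q$. Since $c_w\asymp2^{n(d-2)}p_w$, \eqref{eq:group} gives
\[
2^{\kappa n}\sum_{Q\in\D_n}\nu(Q)^q\lesssim n^{mq}\sum_{w\in\W_n}p_w^qr_w^{-\kappa}M_w^{q-1}.
\]
Apply Proposition~\ref{prop:mult} with $\theta_i=p_i^qr_i^{-\kappa}$ and $b=q-1$. Its second
condition reads $\sum_ip_ir_i^{(d(q-1)-\kappa)/q}\le1$, which holds.
\end{proof}

\subsection{Bounded partition sums above the transition}

Corollary~\ref{cor:Lq} leaves a factor $e^{o(n)}$, which is too much for
Theorem~\ref{thm:A}. We remove it by showing that the defect in \eqref{eq:defect} is
exponentially small.

\begin{prop}\label{prop:bounded}
If $s>d/2$, then $\sup_na_n(s)<\infty$ for almost every $t$.
\end{prop}

\begin{proof}
Let $R$ be a large constant, depending on $\mathbb B$. For $w\in\W_n$ put
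\[
Y_w\coloneqq c_w^{-1}\sum\bigl\{c_v:v\in\W_n,\ v_1\ne w_1,\ |x_v-x_w|\le R2^{-n}\bigr\}.
\]
By \eqref{eq:trans}, $\int_{\mathbb B}Y_w\dd t\lesssim2^{-nd}/p_w$. Set
$\gamma_0\coloneqq\min\{1,s-1\}$. Applying Jensen's inequality first in $t$ and then with the
weights $c_w^s$, we find
\[
\int_{\mathbb B}\sum_{w\in\W_n}c_w^sY_w^{\gamma_0}\dd t
\lesssim\Bigl(\sum_{w\in\W_n}c_w^s\Bigl(\frac{2^{-nd}}{p_w}\Bigr)^{s-1}\Bigr)^{\gamma_0/(s-1)}
\asymp2^{-n(2s-d)\gamma_0/(s-1)} .
\]
By the Borel--Cantelli lemma, $\sum_wc_w^sY_w^{\gamma_0}$ decays exponentially for almost
every $t$.

At $b=s-1$ we have $\sum_i(c_i^sr_i^{db})^{1/(1+b)}=\sum_ip_ir_i^{2-d/s}<1$. So
Proposition~\ref{prop:mult} applies with $\theta_i=c_i^s$ and some $b>s-1$, and gives
$\sum_wc_w^sM_w^b\le e^{o(n)}$ for almost every $t$. Fix a $t$ with both properties. Put
$\zeta\coloneqq1-(s-1)/b\in(0,1)$ and $\gamma\coloneqq\zeta\gamma_0$. By H\"older's inequality,
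\begin{equation}\label{eq:holder}
\sum_{w\in\W_n}c_w^sM_w^{s-1}Y_w^\gamma
\le\Bigl(\sum_wc_w^sM_w^b\Bigr)^{1-\zeta}\Bigl(\sum_wc_w^sY_w^{\gamma_0}\Bigr)^{\zeta},
\end{equation}
and the right-hand side decays exponentially.

If $W_i$ is the largest and $W_j$ the second largest of $W_1,\dots,W_m$, the mean value
theorem gives
\[
\Bigl(\sum_kW_k\Bigr)^s-\sum_kW_k^s\lesssim W_i^{s-1}W_j\le W_i^{s-\gamma}W_j^\gamma .
\]
Let $2^{-n-1}<r\le2^{-n}$. Up to a constant factor, $W_i(y,r)$ is at most the sum of the
$c_w$ with $w\in\W_n$ and $w_1=i$ for which $Q_w$ is one of boundedly many cubes near $y$.
If $R$ is large enough, each such $w$ satisfies $W_j(y,r)\lesssim c_wY_w$ for $j\ne i$. We
use \eqref{eq:group} with $q=s-\gamma\ge1$ and integrate in $y$. By \eqref{eq:defect} and
\eqref{eq:holder}, there is $\varepsilon>0$ such that
\[
A_s(r)-\sum_ic_i^sA_s(r/r_i)\lesssim n^{ms}\sum_{w\in\W_n}c_w^sM_w^{s-1}Y_w^\gamma
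\lesssim2^{-\varepsilon n}.
\]
Let $A^*_n$ be the supremum of $A_s$ over $(2^{-n},1]$. Since $r/r_i>2r$ and
$\sum_ic_i^s=1$, we have $A^*_{n+1}\le A^*_n+C2^{-\varepsilon n}$ for large $n$. Hence $A_s$ is
bounded on $(0,1]$.
\end{proof}

\subsection{Densities below the transition}

\begin{prop}\label{prop:density}
If $s<d/2$, then for almost every $t$ the measure $\nu$ has a density in $L^q$ for some
$q>d/2$.
\end{prop}

\begin{proof}
At $q=d/2$ we have $\sum_ip_i^qr_i^{-d(q-1)}=\sum_ic_i^{d/2}<1$. Choose $q_1>d/2$ and $\eta>0$
with
\begin{equation}\label{eq:eta}
\sum_ip_i^{q_1}r_i^{-(d+2\eta)(q_1-1)}\le1 .
\end{equation}
Let $\nu=\sum_{n\ge0}\nu*\phi_n$ be a Littlewood--Paley decomposition, where
$\widehat\phi_n$ is supported in $\{|\xi|\asymp2^n\}$ for $n\ge1$. Corollary~\ref{cor:Lq} with
$\kappa=d(q_1-1)$ gives, for almost every $t$,
\begin{equation}\label{eq:subexp}
\bigl\|\nu*|\phi_n|\bigr\|_{q_1}^{q_1}\lesssim2^{nd(q_1-1)}\sum_{Q\in\D_n}\nu(Q)^{q_1}\le e^{o(n)} .
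\end{equation}

Fix $\delta>0$ with $(1-\delta)(d+\eta)>d$ and put $n'\coloneqq\lfloor(1-\delta)n\rfloor$. Write
$\nu=\nu_n'+\nu_n''$, where $\nu'_n$ is the sum of the measures $p_w\,\nu\circ S_w^{-1}$ with
$w\in\W_{n'}$ and $p_w\le r_w^{d+\eta}$. By \eqref{eq:eta}, the mass of $\nu_n''$ is at most
\[
\sum_{w\in\W_{n'}}p_w\bigl(p_wr_w^{-d-\eta}\bigr)^{q_1-1}\le2^{-n'\eta(q_1-1)} .
\]
So $\|\nu_n''*\phi_n\|_1$ decays exponentially.

By Lemma~\ref{lem:trans}, the phase $\xi\cdot(\Pi\omega-\Pi\omega')$ is linear in $t$, with
gradient of length $\gtrsim|\xi|r_{\omega\wedge\omega'}$. Expand $|\widehat{\nu_n'}(\xi)|^2$ as a
double integral over $(\omega,\omega')$, and integrate it in $t$ against a smooth compactly
supported majorant of the indicator function of $\mathbb B$. The pairs that lie in a common
cylinder of $\W_{n'}$ have total mass at most $2^{-n'(d+\eta)}$. All other pairs satisfy
$r_{\omega\wedge\omega'}>2^{-n'}$. Plancherel's theorem thus gives, for every $k$,
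\[
\int_{\mathbb B}\|\nu_n'*\phi_n\|_2^2\dd t\le C_k\,2^{nd}\bigl(2^{-n'(d+\eta)}+2^{-\delta nk}\bigr).
\]
Taking $k$ large, we see that $\|\nu_n'*\phi_n\|_2$ decays exponentially for almost every $t$.

Both $\nu_n'*\phi_n$ and $\nu_n''*\phi_n$ are bounded in $L^1$, and by \eqref{eq:subexp} their
$L^{q_1}$-norms are at most $e^{o(n)}$. By interpolation both decay exponentially in $L^q$
for every $1<q<q_1$. Hence $\sum_n\nu*\phi_n$ converges in $L^q$.
\end{proof}

\section{Technical prerequisites}

Throughout this section we assume $\dim_\infty(\nu)>d-2$.

\subsection{Change of boundary conditions}

In this subsection $\nu$ need not be self-similar.

\begin{lem}\label{lem:shift}
Let $\F$ be $H^1(\Omega)$ or $H^1_0(\Omega)$, and let $\F_0\subset\F$ be a closed subspace.
Suppose that $\varphi\in C^\infty(\overline\Omega)$ equals $1$ near $K$ and that
$\varphi\F\subset\F_0$. For $x>0$ let $\K$ be the orthogonal complement of $\F_0$ in
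$(\F,\|\cdot\|_x)$, and let $(e_j)$ be an orthonormal basis of $\K$. Then
\[
\sum_{n\ge1}\log\frac{x+\lambda_n(\F_0)}{x+\lambda_n(\F)}
=\int_0^\infty\frac{N(\lambda;\F)-N(\lambda;\F_0)}{x+\lambda}\dd\lambda
\le\sum_j\int_\Omega e_j^2|\nabla\varphi|^2\dd y .
\]
\end{lem}

\begin{proof}
The equality is Tonelli's theorem, since $\lambda_n(\F)\le\lambda_n(\F_0)$. Define
$J\colon\K\to\F_0$ by $Ju\coloneqq\varphi u$. For $u\in\K$ we have $\varphi^2u\in\F_0$, so
\begin{equation}\label{eq:cacc}
\|\varphi u\|_x^2=\langle u,\varphi^2u\rangle_x+\int u^2|\nabla\varphi|^2\dd y
=\int u^2|\nabla\varphi|^2\dd y .
\end{equation}
Thus the right-hand side of the claim is $\Tr JJ^*$, which we may assume to be finite. Let
$\iota$ and $\iota_0$ be the embeddings of $\F$ and $\F_0$ into $L^2(\nu)$. Their squared
singular values are $(x+\lambda_n(\F))^{-1}$ and $(x+\lambda_n(\F_0))^{-1}$. Since
$\iota=\iota_0J$ on $\K$, we have
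\[
\iota\iota^*=\iota_0(I+JJ^*)\iota_0^* .
\]
Taking norms of $k$-th exterior powers, we obtain for every $k$
\[
\prod_{n\le k}\frac{x+\lambda_n(\F_0)}{x+\lambda_n(\F)}\le\det(I+JJ^*)\le\exp\Tr JJ^* .\qedhere
\]
\end{proof}

If all $u\in\K$ are harmonic in a fixed neighbourhood of a point $y$, then evaluation at $y$
is continuous on $\K$, and
\begin{equation}\label{eq:kernel}
\sum_je_j(y)^2=\sup\{u(y)^2:u\in\K,\ \|u\|_x\le1\}.
\end{equation}

\begin{prop}\label{prop:DN}
We have $\sum_{n\ge2}\log(\lambda_n^D/\lambda_n^N)<\infty$. In particular,
$\lambda_n^D/\lambda_n^N\to1$.
\end{prop}

\begin{proof}
Take $\F=H^1(\Omega)$, $\F_0=H^1_0(\Omega)$ and $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near
$K$. The elements of $\K$ are harmonic in $\Omega\setminus K$, and $\supp\nabla\varphi$ is a
compact subset of this set. On it the mean value property gives
$u(y)^2\lesssim\|u\|^2_{L^2(\Omega)}\lesssim\|u\|_x^2$ for $x\ge1$. By \eqref{eq:kernel},
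\begin{equation}\label{eq:HS}
\sum_j\int e_j^2|\nabla\varphi|^2\dd y\lesssim1\qquad\text{uniformly for }x\ge1 .
\end{equation}
Apply Lemma~\ref{lem:shift} with $x=1$. The claim follows because
$\lambda_n^N\ge\lambda_2^N>0$ for $n\ge2$.
\end{proof}

\subsection{The operator on the whole space}

Let $d\ge3$ and let $\nu$ be self-similar. Denote by $\mathcal H$ the completion of
$C_c^\infty(\R^d)$ in the norm $\|\nabla u\|_{L^2}$. Restriction maps $\mathcal H$ boundedly
into $H^1(\Omega)$, so $\langle Tu,u\rangle\coloneqq\int u^2\dd\nu$ defines a compact operator
$T\ge0$ on $\mathcal H$. Write $1/\lambda_1\ge1/\lambda_2\ge\cdots$ for its positive
eigenvalues, and put $N(x)\coloneqq\card\{n:\lambda_n\le x\}$. Restriction and extension by
zero show that $\lambda_n^N\le\lambda_n\le\lambda_n^D$. By Proposition~\ref{prop:DN},
\begin{equation}\label{eq:same}
\lambda_n^B/\lambda_n\to1 .
\end{equation}
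The operators $U_iu\coloneqq r_i^{(d-2)/2}u\circ S_i$ are unitary on $\mathcal H$, and
self-similarity becomes the identity
\begin{equation}\label{eq:Tss}
T=\sum_ic_i\,U_i^*TU_i .
\end{equation}

\begin{prop}\label{prop:trace}
Locally uniformly in $q\ge1$, we have $\Tr T^q\asymp\sum_{n\ge1}a_n(q)$, where both sides may
be infinite.
\end{prop}

\begin{proof}
For $Q\in\D_n$ let $V(Q)$ be the sum of the $c_w$ with $w\in\W_n$ and
$S_wK\cap Q\ne\varnothing$. These sets $S_wK$ lie in a fixed multiple of $Q$. Hence
$\sum_{Q\in\D_n}V(Q)^q\lesssim a_n(q)$ and $\max_{Q\in\D_n}V(Q)\to0$.

Let $u\in C_c^\infty(\R^d)$, and let $u_Q$ be its Lebesgue mean over $Q$. By reflection, a
cutoff and the Poincar\'e inequality, $(u-u_Q)|_Q$ has a compactly supported Lipschitz
extension $\tilde u$ with $\|\nabla\tilde u\|_{L^2}\lesssim\|\nabla u\|_{L^2(Q)}$. Therefore
\[
\int_Q(u-u_Q)^2\dd\nu\le\sum_{\substack{w\in\W_n\\S_wK\cap Q\ne\varnothing}}
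p_w\int(\tilde u\circ S_w)^2\dd\nu
\le\|T\|\,V(Q)\|\nabla\tilde u\|_{L^2}^2\le C_1V(Q)\int_Q|\nabla u|^2\dd y .
\]
We now use an adaptive partition, as in \cite[Theorem~A]{KN}. Start from the cubes of $\D_1$
that meet $K$, and subdivide a cube whenever $C_1V(Q)\ge1/(2x)$. Summing the last inequality
over the final cubes shows that $\mathcal H\to L^2(\nu)$ is within $(2x)^{-1/2}$ of an operator
whose rank is at most the number of these cubes. Thus
\[
N(x)\le C+2^d\card\Bigl\{Q\in\bigcup_{n\ge1}\D_n:2C_1V(Q)\ge1/x\Bigr\}.
\]
Insert this into $\Tr T^q=q\int_{\lambda_1}^\infty N(x)x^{-q-1}\dd x$. Since $a_1(q)\gtrsim1$,
we obtain the upper bound.

For the lower bound take $\phi\in C_c^\infty(\R^d)$ equal to $1$ on $[0,1]^d$. For
$Q=2^{-n}(k+[0,1)^d)$ put $\phi_Q(y)\coloneqq2^{n(d-2)/2}\phi(2^ny-k)$. The $\phi_Q$ all have
the same norm in $\mathcal H$. Their gradients are the $L^2$-normalised dyadic dilates and
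translates of a test function with mean zero, so they satisfy a Bessel inequality
$\sum_Q\langle u,\phi_Q\rangle^2\lesssim\|u\|_{\mathcal H}^2$; see \cite[Chapter~8]{MC}. By
Jensen's inequality,
\[
\sum_na_n(q)\le\sum_Q\langle T\phi_Q,\phi_Q\rangle^q
\lesssim\sum_Q\langle T^q\phi_Q,\phi_Q\rangle\lesssim\Tr T^q .\qedhere
\]
\end{proof}

\section{Existence of the Weyl limit}

\subsection{The renewal inequality}

We need the following special case of Rotfel'd's inequality \cite{Rot}.

\begin{lem}\label{lem:rot}
For compact operators $X,Y\ge0$ we have $\Tr(X+Y-I)_+\ge\Tr(X-I)_++\Tr(Y-I)_+$.
\end{lem}

\begin{proof}
The number $\Tr(X-I)_+$ is the maximum of $\Tr(P_EX)-\dim E$ over the finite-dimensional
subspaces $E$, where $P_E$ is the orthogonal projection. If $E$ and $E'$ are maximisers for
$X$ and $Y$, test $X+Y$ with $E+E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:same} it suffices to prove the assertions for $N$. Consider the convex
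non-decreasing function
\[
\Phi(x)\coloneqq\Tr(xT-I)_+=\sum_n(x/\lambda_n-1)_+ .
\]
It determines $N$ through $N(x)=x\Phi'(x+)-\Phi(x)$. By \eqref{eq:Tss} and Lemma~\ref{lem:rot},
\begin{equation}\label{eq:super}
\Phi(x)\ge\sum_i\Phi(c_ix).
\end{equation}

We first show that
\begin{equation}\label{eq:PhiN}
\Phi(x)\lesssim N(x).
\end{equation}
For large $L$ there is a cut set on which $1/L\le c_w\lesssim1/L$. It has $\gtrsim L^s$
elements. Since $s>1$, we can fix $L$ such that it has at least $2L$ elements, and then
\eqref{eq:super} gives $\Phi(x)\ge2L\,\Phi(x/L)$. On the other hand, a termwise comparison
gives $\Phi(x)\le L\,\Phi(x/L)+LN(x)$. Together these prove \eqref{eq:PhiN}.

Put $\ell_i\coloneqq-\log c_i$, $\bar\ell\coloneqq\sum_ic_i^s\ell_i$, and
\[
\psi(\tau)\coloneqq e^{-s\tau}\Phi(e^\tau),\qquad
z(\tau)\coloneqq\psi(\tau)-\sum_ic_i^s\psi(\tau-\ell_i).
\]
Both functions are continuous and vanish near $-\infty$, and $z\ge0$ by \eqref{eq:super}. Hence
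$\psi=z*\mathcal U$, where $\mathcal U\coloneqq\sum_wc_w^s\delta_{-\log c_w}$ is the renewal
measure; the sum runs over all words, including the empty one. As $\psi\ne0$, we have
$\mathcal I\coloneqq\int z\dd\tau\in(0,\infty]$. For $q>s$, Tonelli's theorem gives
\[
\frac{\Tr T^q}{q(q-1)}=\int\psi(\tau)e^{-(q-s)\tau}\dd\tau
=\frac1{1-\sum_ic_i^q}\int z(\tau)e^{-(q-s)\tau}\dd\tau .
\]
Thus $(q-s)\Tr T^q\to s(s-1)\mathcal I/\bar\ell$ as $q\downarrow s$. By
Proposition~\ref{prop:trace} and Lemma~\ref{lem:abel},
\[
\mathcal I<\infty\quad\Longleftrightarrow\quad\sup_na_n(s)<\infty .
\]

(i) Let $\mathcal I=\infty$ and $\ell\coloneqq\max_i\ell_i$. Every closed interval of length $\ell$
in $[0,\infty)$ has $\mathcal U$-measure at least $1$. Since $\Phi$ is monotone,
\[
\psi(\tau+\ell)\gtrsim\int_\tau^{\tau+\ell}\psi\ \ge\int_{-\infty}^\tau z\longrightarrow\infty .
\]
Now apply \eqref{eq:PhiN}.

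(ii) Let $\mathcal I<\infty$. For $\delta>0$ let $\psi_\delta(\tau)$ and $z_\delta(\tau)$ be the
means of $\psi$ and $z$ over $[\tau-\delta,\tau]$. Then $z_\delta$ is continuous and
$\sum_{k\in\mathbb Z}\max_{[k,k+1]}z_\delta<\infty$, so it is directly Riemann integrable. The
key renewal theorem \cite[Chapter~XI]{Fe} gives
$\psi_\delta=z_\delta*\mathcal U\to\mathcal I/\bar\ell$. Monotonicity of $\Phi$ yields
\[
e^{-s\delta}\psi_\delta(\tau)\le\psi(\tau)\le e^{s\delta}\psi_\delta(\tau+\delta),
\]
so $\psi\to\mathcal I/\bar\ell$. Hence the convex functions $x\mapsto y^{-s}\Phi(yx)$ converge to
$(\mathcal I/\bar\ell)x^s$ as $y\to\infty$. Their one-sided derivatives converge as well, and so
\[
N(x)\sim C_\nu x^s,\qquad
C_\nu=\frac{s-1}{\bar\ell}\int_0^\infty\Bigl(\Phi(x)-\sum_i\Phi(c_ix)\Bigr)\frac{\mathrm dx}{x^{s+1}} .
\]

(iii) The discrete renewal theorem gives $\mathcal U(\{nh\})\to h/\bar\ell$. Therefore, for every
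$\tau$,
\[
\psi(\tau+nh)\longrightarrow\frac h{\bar\ell}\sum_{k\in\mathbb Z}z(\tau+kh)\in[0,\infty].
\]
So $\Phi_\infty(x)\coloneqq\lim_ne^{-nhs}\Phi(e^{nh}x)$ exists, is non-decreasing, and satisfies
$\Phi_\infty(e^hx)=e^{hs}\Phi_\infty(x)$. Since $0<\mathcal I<\infty$, it is finite at some point
and positive at some point, hence finite and positive everywhere. It is also convex. Put
$F(x)\coloneqq x\Phi_\infty'(x+)-\Phi_\infty(x)$, which is non-decreasing. At its continuity points
$\Phi_\infty$ is differentiable, and the convergence follows as in (ii). Finally, $F>0$ by
\eqref{eq:PhiN}.
\end{proof}

\subsection{Completion of the proof for typical translations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It suffices to consider $t$ in a ball. Let $q>\max\{s,d/2\}$. For $\kappa=(d-2)q$ both conditions
of Corollary~\ref{cor:Lq} hold strictly, so they also hold for a slightly larger $\kappa$. Hence,
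for almost every $t$, the sums $a_n(q)$ decay exponentially for all such $q$. In particular,
$\dim_\infty(\nu)>d-2$.

Assertion (i) follows from Proposition~\ref{prop:bounded} and Theorem~\ref{thm:A}. Assertion (ii)
follows from Proposition~\ref{prop:density}, Rozenblum's theorem \eqref{eq:classical} and
Proposition~\ref{prop:DN}. In case (iii), Lemma~\ref{lem:critical} and Theorem~\ref{thm:A}(i) give
$N^B(x)/x^{d/2}\to\infty$. Proposition~\ref{prop:trace} gives $\Tr T^q<\infty$, and hence
$N^B(x)=O(x^q)$, for every $q>d/2$.
\end{proof}

\section{Oscillation and spectral gaps}

In this section $d\ge2$. By Lemma~\ref{lem:OSC} we have $\dim_\infty(\nu)>d-2$ in both of the
settings below.

\subsection{Arithmetic systems}

The measure contains many isolated copies of one piece of itself, all with the same spectrum.
Lemma~\ref{lem:shift} shows that they interact too weakly to smooth out the jumps of their common
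counting function.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Schief's theorem \cite{Sch} we may assume that the open set $O$ meets $K$. If neither of the
words $v,w$ is a prefix of the other, then $S_vK\cap S_wO=\varnothing$. Hence
$\nu=p_w\,\nu\circ S_w^{-1}$ on $S_wO$. As $K$ is totally disconnected, it has a non-empty
relatively open and closed subset $K_0\subset O$. Choose smooth open sets
$K_0\subset U\Subset V\Subset O$ such that $\overline V\cap K=K_0$ and all their components meet
$K_0$. Let $N_U$ be the Dirichlet counting function of $\nu|_U$ on $U$.

Let $\mathcal A_n\coloneqq\{w:c_w=e^{-nh}\}$ and $k_n\coloneqq\card\mathcal A_n$. By the discrete
renewal theorem, $k_n\sim\kappa e^{nhs}$ for some $\kappa>0$. No word of $\mathcal A_n$ is a prefix
of another. So the sets $S_wV$, $w\in\mathcal A_n$, are disjoint, and for large $n$ they lie in
$\Omega$.

Let $\F$ be the Sobolev space belonging to $B$, and let $\F_0$ consist of those $u\in\F$ whose
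trace vanishes on $S_w\partial U$ for all $w\in\mathcal A_n$. This space splits into the spaces
$H^1_0(S_wU)$ and an exterior part. By scaling,
\begin{equation}\label{eq:split}
\lambda\longmapsto N(e^{nh}\lambda;\F_0)-k_nN_U(\lambda)\quad\text{is non-decreasing.}
\end{equation}

Take $\eta\in C_c^\infty(V\setminus K_0)$ equal to $1$ near $\partial U$. We apply
Lemma~\ref{lem:shift} with $x=e^{nh}$ and $\varphi\coloneqq1-\sum_{w\in\mathcal A_n}\eta\circ S_w^{-1}$.
For $u\in\K$ and $w\in\mathcal A_n$, the function $u_w\coloneqq u\circ S_w$ is harmonic in
$V\setminus(K_0\cup\partial U)$, and this open set contains $\supp\nabla\eta$. For
$y\in\supp\nabla\eta$ we therefore have
\[
u_w(y)^2\lesssim\int_V|\nabla u_w|^2+\int_Vu_w^2\dd\nu\le r_w^{2-d}\|u\|_x^2 ,
\]
where the last step uses $xp_w=r_w^{d-2}$. Moreover,
$\int_{S_wV}|\nabla\varphi|^2=r_w^{d-2}\int|\nabla\eta|^2$. By \eqref{eq:kernel}, each word of
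$\mathcal A_n$ thus contributes $O(1)$ to the bound in Lemma~\ref{lem:shift}. Hence the non-negative
functions $\xi_n(\lambda)\coloneqq\bigl(N^B(e^{nh}\lambda)-N(e^{nh}\lambda;\F_0)\bigr)/k_n$ satisfy
\begin{equation}\label{eq:xi}
\int_0^\infty\frac{\xi_n(\lambda)}{1+\lambda}\dd\lambda\lesssim1 .
\end{equation}

Suppose that $N^B(x)/x^s\to C_0<\infty$. Fix $\varepsilon>0$ with $C_0\varepsilon\le\kappa/2$ and put
$\lambda'\coloneqq(\lambda^s+\varepsilon)^{1/s}$. By \eqref{eq:split},
\[
N_U(\lambda')-N_U(\lambda)-\xi_n(\lambda)\le\frac{N^B(e^{nh}\lambda')-N^B(e^{nh}\lambda)}{k_n}
\longrightarrow\frac{C_0\varepsilon}\kappa\le\frac12 .
\]
Since $N_U$ takes integer values and $\xi_n\ge0$, this implies
$\liminf_n\xi_n(\lambda)\ge\frac12(N_U(\lambda')-N_U(\lambda))$. Fatou's lemma and \eqref{eq:xi} give
\[
\int_0^\infty\frac{N_U(\lambda')-N_U(\lambda)}{1+\lambda}\dd\lambda<\infty .
\]
A large Dirichlet eigenvalue $\lambda_j^U$ of $U$ contributes $\asymp(\lambda_j^U)^{-s}$ to this
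integral. Hence $\sum_j(\lambda_j^U)^{-s}<\infty$, and so $N_U(\lambda)=o(\lambda^s)$.

On the other hand, there is a word $v$ with $S_vO\subset U$. The sets $S_{vw}U$, $w\in\mathcal A_n$,
are disjoint subsets of $U$, and each has first Dirichlet eigenvalue $\lambda_1^Ue^{nh}/c_v$. Thus
$N_U(\lambda_1^Ue^{nh}/c_v)\ge k_n\sim\kappa e^{nhs}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OSC}]
The first assertion follows from Lemma~\ref{lem:OSC} and Theorem~\ref{thm:A}(ii). In the arithmetic
case Theorem~\ref{thm:A}(iii) gives $N^B(x)\asymp x^s$. So Weyl's law could hold only with the
exponent $s$, and Theorem~\ref{thm:C} excludes this.
\end{proof}

\subsection{Strongly separated systems}

Assume strong separation, and let $K^\varepsilon$ denote the open $\varepsilon$-neighbourhood of $K$.
Take $\varepsilon$ so small that $K^\varepsilon\subset\Omega$ and the sets $S_iK^\varepsilon$ are disjoint.
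Choose a smooth open set $U$ with $K^{r_{\max}\varepsilon}\subset U\Subset K^\varepsilon$, all of whose
components meet $K$. Then the sets $S_i\overline U$ are disjoint subsets of $U$. Let $N_U^D$ and
$N_U^N$ be the counting functions of $\nu$ on $U$. For every cut set $\mathcal C$,
Dirichlet--Neumann bracketing gives
\begin{equation}\label{eq:bracket}
\sum_{w\in\mathcal C}N_U^D(c_w\lambda)\le N^B(\lambda)\le\sum_{w\in\mathcal C}N_U^N(c_w\lambda).
\end{equation}
This also holds with $U$ in place of $\Omega$. Taking a cut set on which $c_w\asymp1/\lambda$, we see
that $N^B(\lambda)\le N_U^N(\lambda)\lesssim\lambda^s$ for $\lambda\ge1$. Define the closed set
\[
\mathcal B\coloneqq\bigcup_{n\ge1}\bigl[\lambda_n(H^1(U)),\lambda_n(H^1_0(U))\bigr].
\]

\begin{lem}\label{lem:bands}
There is $\beta>0$ such that $|\mathcal B\cap[0,x]|\lesssim x^{1-\beta}$ for $x\ge1$.
\end{lem}

\begin{proof}
We may assume that $x$ is large. We use Lemma~\ref{lem:shift} with $\F=H^1(U)$ and $\F_0=H^1_0(U)$,
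and improve \eqref{eq:HS} by a hole-filling argument. Put $U_k\coloneqq\bigcup_{|w|=k}S_wU$. Take
$\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ on $U_1$, and set
$\varphi_k\coloneqq\sum_{|w|=k}\varphi\circ S_w^{-1}$. For $u\in\K$ let
\[
E_k\coloneqq\int_{U_k}|\nabla u|^2\dd y+x\int u^2\dd\nu .
\]
Let $k_0\asymp\log x$ be the largest integer with $x(\min_ic_i)^{k_0}\ge1$. For $k\le k_0$, the norm
equivalence on $U$, rescaled to each $S_wU$, gives
\[
\int u^2|\nabla\varphi_k|^2\dd y\lesssim\sum_{|w|=k}
\Bigl(\int_{S_wU}|\nabla u|^2\dd y+c_w^{-1}\int_{S_wU}u^2\dd\nu\Bigr)\le E_k .
\]
The gradient of $\varphi_k$ vanishes outside $U_k\setminus U_{k+1}$, and
$\langle u,\varphi_ku\rangle_x=0$. Therefore
\[
E_{k+1}\le-\int u\,\nabla u\cdot\nabla\varphi_k\dd y\lesssim E_k^{1/2}(E_k-E_{k+1})^{1/2}.
\]
It follows that $E_{k+1}\le\vartheta E_k$ for a constant $\vartheta<1$. By \eqref{eq:cacc} we have
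$E_1\le\int u^2|\nabla\varphi|^2$. Thus, for some $\beta>0$,
\[
\int u^2|\nabla\varphi_{k_0}|^2\dd y\lesssim x^{-\beta}\int u^2|\nabla\varphi|^2\dd y .
\]
Sum this over the basis $(e_j)$ and use \eqref{eq:HS}. Lemma~\ref{lem:shift}, with the cutoff
$\varphi_{k_0}$, now yields
\[
\frac{|\mathcal B\cap[0,x]|}{2x}\le\int_0^\infty\frac{N_U^N(\lambda)-N_U^D(\lambda)}{x+\lambda}\dd\lambda
\lesssim x^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $1\le L<x$ and $\mathcal C\coloneqq\{w:c_w\le L/x<c_{w^-}\}$. If $c_w\lambda\notin\mathcal B$ for all
$w\in\mathcal C$, then the two bounds in \eqref{eq:bracket} agree and are constant near $\lambda$, so
$\lambda$ is not an eigenvalue. Hence the eigenvalues in $[0,x]$ lie in
\[
\bigcup_{w\in\mathcal C}c_w^{-1}\bigl(\mathcal B\cap[0,L]\bigr).
\]
In a basis of the group generated by the $\log c_i$, the numbers $\log c_w$, $w\in\mathcal C$, have
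$\varrho+1$ integer coordinates of size $O(\log x)$. They lie in an interval of bounded length, so
any $\varrho$ coordinates leave $O(1)$ choices for the last one. Thus $c_w$ takes
$O((\log x)^\varrho)$ values on $\mathcal C$, all comparable to $L/x$. The set $\mathcal B\cap[0,L]$
consists of at most $N^N_U(L)\lesssim L^s$ intervals. By Lemma~\ref{lem:bands}, the union above
therefore consists of $O(L^s(\log x)^\varrho)$ intervals of total length at most
$C_2xL^{-\beta}(\log x)^\varrho$, where we may take $C_2\ge1$.

Choose $L$ with $L^\beta=C_2(\log x)^\varrho/\delta$, and put $a\coloneqq s/\beta$. If $L<x$, the claim
follows. If $L\ge x$, there are only $O(L^s)$ eigenvalues in $[0,x]$, and they form the required
cover themselves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
Theorem~\ref{thm:D} with $\delta=1/4$ shows that $[x/2,x]$ contains an interval of length
$\gtrsim x(\log x)^{-A}$ without eigenvalues. On it $N^B$ is constant, while $C_0\lambda^s$ increases by
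$\gtrsim x^s(\log x)^{-A}$. This proves the first assertion. In the arithmetic case $\varrho=A=0$, which
gives the second. For the third, apply Theorem~\ref{thm:D} with $x=e^{nh}$, divide the intervals by
$x$, and pass to a subsequence along which their endpoints converge. The support of $\mathrm dF$ in
$(0,1)$ is then covered by finitely many closed intervals of total length at most $\delta$. Let
$\delta\to0$ and use $F(e^hx)=e^{hs}F(x)$.
\end{proof}

\section{Applications and examples}

\begin{example}[A connected attractor]
Consider the Sierpi\'nski tetrahedron in $\R^3$ with ratios $1/2$ and weights $(0.36,0.36,0.2,0.08)$,
which serves as an illustration in \cite{KN}. The numbers $c_i=2p_i$ include $18/25$ and $2/5$, so the
system is non-arithmetic. The pieces touch, so \cite{En} does not apply. By Lemma~\ref{lem:OSC} and
Theorem~\ref{thm:A}, $N^B(x)\sim C_\nu x^s$ with $s\approx2.48$.
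\end{example}

\begin{example}[Absolutely continuous measures with a non-classical Weyl law]
Let $d=3$, $m=101$, $r_i=0.4$, $p_1=0.39$, and $p_i=0.0061$ for $i>1$. Then
$-\sum_ip_i\log p_i>3\log(5/2)$, so $\nu$ is absolutely continuous for almost every $t$ by \cite{JPS}.
The $c_i$ take the values $39/40$ and $61/4000$. Hence the system is non-arithmetic, and
$\sum_ic_i^{3/2}>1$. Theorem~\ref{thm:B}(i) gives $N^B(x)\sim C_\nu x^s$ with $s>3/2$ for almost every
$t$. Since $\sum_ir_i^3>1$, none of these systems satisfies the open set condition.
\end{example}

\begin{example}[Cantor dusts]
The product of three copies of the middle-third Cantor measure has $c_i=3/8$ and
$s=\log8/\log(8/3)$. The natural measure on the four-corner Cantor set in the plane has $c_i=1/4$ and
$s=1$. By Corollary~\ref{cor:gaps}, both satisfy $\limsup_n\lambda^B_{n+1}/\lambda^B_n>1$, so neither
obeys Weyl's law.
\end{example}

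\end{document}
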